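\documentclass{article}

\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{fact}[theo]{Fact}
\newtheorem{defi}[theo]{Definition}

\newcommand{\qed}{\hspace*{\fill}\rule{6pt}{6pt}}
\newenvironment{proof}{\noindent{\it Proof.}}{\qed\vspace*{2ex}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Maximum numbers of Nash equilibria of polymatrix games via faces of the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A game is a {\it polymatrix game} if the payoff of each player is a sum of payoffs from two-player games against the others.
Let $\Sigma(n,j)$ denote the sum of the $j$ largest binomial coefficients of order $n$.
For every $m\ge 2$, we show that the maximum number of Nash equilibria of a nondegenerate polymatrix game with $m$ players and two strategies per player is exactly
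$$\sum_{k=0}^m\binom mk\Sigma(m-k,|k-1|).$$
The $k$-th term is the maximum number of equilibria in which exactly $k$ players randomize, and one game attains all of these maxima.
For even $m\ge 4$ the extremal games have a unique best-reply structure.
We also estimate the growth rate for interaction graphs of bounded degree, and determine the maximum asymptotically for every fixed number of strategies.
\end{abstract}

\section{Notations and definitions}

We write $[m]=\{1,\dots,m\}$, and we take $\binom na=0$ unless $0\le a\le n$.
For $n,j\ge 0$, let $\Sigma(n,j)$ be the sum of the $j$ largest of the numbers $\binom na$, $a\in\mathbb Z$.
Thus $\Sigma(n,0)=0$, $\Sigma(n,1)=\binom n{\lfloor n/2\rfloor}$, and $\Sigma(n,j)=2^n$ for $j>n$.

A {\em polymatrix game} with $m\ge2$ players and $d\ge 2$ strategies per player is given by real $d\times d$ matrices $A_{ij}$, one for each ordered pair of distinct players (see \cite{Howson}).
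A {\em profile} assigns to each player $i$ a probability vector $x_i$ on $[d]$, and it is {\em pure} if every $x_i$ is a unit vector.
The payoff of strategy $a$ to player $i$ is the $a$-th entry of $\sum_{j\ne i}A_{ij}x_j$.
A profile is a {\em (Nash) equilibrium} if each player uses only strategies of maximum payoff.
The {\em pattern} of a profile is the list $(S_1,\dots,S_m)$ of the supports of $x_1,\dots,x_m$. Player $i$ {\em mixes} if $|S_i|\ge2$.

\begin{defi}
A polymatrix game is {\em nondegenerate} if it has finitely many equilibria and every player has a unique best reply to every pure profile of the other players.
Let $\mu_d(m)$ be the maximum number of equilibria of a nondegenerate polymatrix game with $m$ players and $d$ strategies per player.
\end{defi}

\begin{prop}\label{trivial}
Distinct equilibria of a nondegenerate polymatrix game have distinct patterns. In particular, $\mu_d(m)\le(2^d-1)^m$.
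\end{prop}
\begin{proof}
The equilibria with a given pattern are described by linear equations and inequalities, so they form a convex set. A finite convex set has at most one point.
\end{proof}

The question of how many equilibria a generic game can have has been answered exactly in few cases.
For two players with $d$ strategies each, Quint and Shubik \cite{QS} conjectured that the answer is $2^d-1$.
This is true for $d\le4$ by results of Keiding \cite{Keiding} and McLennan and Park \cite{MP}, and for $d=5$ by a result of Ickstadt, Theobald and von Stengel \cite{ITS1}.
It is false for $d\ge 6$, as von Stengel \cite{vS} showed, and the growth rate of $\mu_d(2)$ is only known to lie between about $2.414$ and $2.598$.
Recent results on non-square games are in \cite{ITS2}.
For more players with unrestricted payoffs, McKelvey and McLennan \cite{MM} determined the maximum number of totally mixed equilibria.
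Hertling and Vuji\'c \cite{HV} studied the total number when each of $m$ players has two strategies. It has order $m!$, and for $m=3$ its exact value is $9$ (see \cite{ND}).

Here we settle the question for polymatrix games with two strategies per player, for every number of players.
We know of no earlier treatment of this case that improves on Proposition \ref{trivial} by more than elementary observations, and we have not seen the case posed separately.
Our results do not improve the bounds for two-player games or for games with unrestricted payoffs.

We call a game with $d=2$ {\em binary}, and we use simpler notation for it.
The two strategies are $0$ and $1$, and a profile is a point $x\in[0,1]^m$, where $x_i$ is the probability that player $i$ plays $1$.
The {\em gain} of player $i$ is the payoff of $1$ minus the payoff of $0$. It has the form
\begin{equation}\label{gain}
g_i(x)=c_i+\sum_{j\ne i}a_{ij}x_j ,
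\end{equation}
and all real $c_i$ and $a_{ij}$ can occur. The profile $x$ is an equilibrium if and only if, for every $i$,
$$x_i>0\ \Rightarrow\ g_i(x)\ge0,\qquad\qquad x_i<1\ \Rightarrow\ g_i(x)\le 0 .$$
In a nondegenerate game no $g_i$ vanishes at a vertex of the cube.
A pattern is a word in $\{0,1,*\}^m$, where $*$ marks a player who mixes. Equivalently, it is a face of the cube.

Section \ref{sec-binary} shows that $\mu_2(m)$ is attained by a market entry game.
Such games go back to Selten and G\"uth \cite{SG}, and their equilibria are well known (see \cite{DH}). Our contribution is the matching upper bound.
To prove it, we look at one mixing player at a time, make that player's gain monotone, and count the faces of the cube on which it can vanish.
Averaging over the players then loses nothing. Pure equilibria are handled by a method of Kleitman \cite{Kleitman}.
Section \ref{sec-more} treats sparse interaction graphs and larger $d$.

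\section{Preliminaries}

This section collects the facts about games and about the cube that we need.
The first one follows from the symmetry and unimodality of the binomial coefficients.

\begin{fact}\label{middle}
If $I$ is a set of $j\ge1$ consecutive integers whose average is within $1/2$ of $n/2$, then $\sum_{a\in I}\binom na=\Sigma(n,j)$.
\end{fact}

For a nonempty set $S\subseteq[d]$, let $e_S$ be the uniform probability vector on $S$. Let $H_S$ be the space of vectors in $\mathbb R^d$ that vanish outside $S$ and have sum $0$, and let $P_S$ be the orthogonal projection onto $H_S$.
Adding a constant $b_{ia}$ to the payoff of strategy $a$ of player $i$, for all $i$ and $a$, gives another polymatrix game, because the constants can be absorbed into the matrices. We call the $b_{ia}$ {\em bonuses}.

\begin{fact}\label{generic}
Every polymatrix game becomes nondegenerate after adding almost any choice of bonuses.
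\end{fact}
\begin{proof}
Fix a pattern and write $x_i=e_{S_i}+v_i$ with $v_i\in H_{S_i}$. Every player is indifferent among the strategies in his support if and only if
\begin{equation}\label{indiff}
P_{S_i}\Big(b_i+\sum_{j\ne i}A_{ij}(e_{S_j}+v_j)\Big)=0\qquad\mbox{for all } i\in[m],
\end{equation}
where $b_i=(b_{i1},\dots,b_{id})$.
This is a square linear system for $(v_1,\dots,v_m)$. Its matrix does not depend on the bonuses, and its right-hand side is a surjective affine function of them.
So it has one solution if the matrix is nonsingular, and otherwise it has no solution for almost all bonuses.
Ties at pure profiles occur only when the bonuses lie on one of finitely many hyperplanes.
\end{proof}

Let $g$ be an affine function on $[0,1]^n$ that is nonzero at every vertex. A face of the cube is {\em cut} by $g$ if $g$ vanishes at some point of it, and it is {\em uncut} otherwise.
The case $j=1$ of part (b) below is O'Neil's theorem \cite{ONeil} on the number of edges of the cube cut by a hyperplane.

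\begin{lemma}\label{faces}
Let $g$ be an affine function on $[0,1]^n$ that is nonzero at every vertex, and let $0\le j\le n$. Then the following hold:
\newline
{\rm (a)} At least $\sum_{a=0}^n\binom na\binom{\min\{a,n-a\}}{j}$ faces of dimension $j$ are uncut.
\newline
{\rm (b)} At most $\binom nj\Sigma(n-j,j)$ faces of dimension $j$ are cut.
\newline
{\rm (c)} If $n$ is odd and equality holds in {\rm (b)} for $j=1$, then there are signs $\sigma_1,\dots,\sigma_n\in\{-1,1\}$ such that
$\sgn g(x)=\sgn\sum_l\sigma_l(2x_l-1)$ at every vertex $x$.
\end{lemma}
\begin{proof}
After replacing some coordinates $x_l$ by $1-x_l$, we may assume that $g$ is non-decreasing in every coordinate.
Identify the vertices with the subsets of $[n]$.
A face of dimension $j$ corresponds to a pair $A\subseteq B$ with $|B\setminus A|=j$, and on this face $g$ is smallest at $A$ and largest at $B$.
So the face is uncut if and only if $g(A)>0$ or $g(B)<0$, and these two cases exclude each other.
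A set $A$ is the bottom vertex of $\binom{n-|A|}j$ faces of dimension $j$ and the top vertex of $\binom{|A|}j$ of them.
Hence the number of uncut faces of dimension $j$ is
\begin{equation}\label{uncut}
\sum_{A:\,g(A)>0}\binom{n-|A|}j+\sum_{A:\,g(A)<0}\binom{|A|}j\ \ge\ \sum_{A\subseteq[n]}\binom{\min\{|A|,n-|A|\}}j .
\end{equation}
This proves (a).

Equality holds in \eqref{uncut} for $g^*(x)=x_1+\dots+x_n-\lfloor n/2\rfloor-\frac12$. So $g$ cuts at most as many faces of dimension $j$ as $g^*$ does.
The function $g^*$ cuts no vertex, and for $j\ge1$ it cuts the face $(A,B)$ if and only if
$$\lfloor n/2\rfloor-j+1\le |A|\le\lfloor n/2\rfloor .$$
These $j$ integers have average within $1/2$ of $(n-j)/2$. There are $\binom nj$ choices for $B\setminus A$, so (b) follows from Fact \ref{middle}.

In (c), equality holds in \eqref{uncut} with $j=1$. This forces $g(A)>0$ for $|A|>n/2$ and $g(A)<0$ for $|A|<n/2$. Undoing the changes of coordinates gives the signs $\sigma_l$.
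\end{proof}

A vertex $x\in\{0,1\}^m$ is a {\em strict equilibrium} of a binary game if $g_i(x)>0$ whenever $x_i=1$ and $g_i(x)<0$ whenever $x_i=0$.
The next lemma adapts Kleitman's proof \cite{Kleitman} of the Littlewood--Offord inequality for vectors.
When $a_{ij}=a_{ji}$ it bounds the number of strict local maxima of a quadratic function on $\{0,1\}^m$. We believe that this special case is known, and we do not claim it as new.

\begin{lemma}\label{pure}
A binary polymatrix game with $m$ players has at most $\binom m{\lfloor m/2\rfloor}$ strict equilibria.
\end{lemma}
\begin{proof}
Fix the coefficients $a_{ij}$ in \eqref{gain}. For $0\le n\le m$, consider the games on the players $1,\dots,n$ that have these coefficients and arbitrary constants $c_1,\dots,c_n$.
Call a set $C\subseteq\{0,1\}^n$ {\em thin} if it contains at most one strict equilibrium of each such game.
We partition $\{0,1\}^n$ into thin classes by induction on $n$, starting at $n=0$ with one class of size $1$.

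Let $C$ be a class of the partition of $\{0,1\}^{n-1}$. Choose $z^*\in C$ maximizing $\sum_{j<n}a_{nj}z_j$, and set
$$C^+=(C\times\{1\})\cup\{(z^*,0)\},\qquad C^-=(C\setminus\{z^*\})\times\{0\}.$$
Fixing the strategy of player $n$ only changes the constants of the other players. So $C\times\{0\}$ and $C\times\{1\}$ are thin, and hence so is $C^-$.
If $(z^*,0)$ is a strict equilibrium, then the gain of player $n$ is negative against $z^*$. It is then negative against every $z\in C$, so $C\times\{1\}$ contains no strict equilibrium. Hence $C^+$ is thin too.
The nonempty sets among all the $C^+$ and $C^-$ form the partition of $\{0,1\}^n$.

A class of size $s$ produces classes of sizes $s+1$ and $s-1$, the latter only if $s>1$.
So the classes for $n=m$ correspond to the walks that start at $1$, make $m$ steps $\pm1$, and stay positive. By the reflection principle there are $\binom m{\lfloor m/2\rfloor}$ such walks.
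\end{proof}

We will also use Shearer's product theorem.

\begin{theo}{\em (\cite{CGFS})}\label{shearer}
Let $F\subseteq X^m$, where $X$ is a finite set. Let $I_1,\dots,I_s$ be subsets of $[m]$, not necessarily distinct, that cover every element of $[m]$ exactly $t$ times. Let $F_l$ be the projection of $F$ to the coordinates in $I_l$. Then $|F|^t\le\prod_{l=1}^s|F_l|$. \qed
\end{theo}

\section{Equilibria of binary polymatrix games and the extremal games}\label{sec-binary}

For a nondegenerate binary polymatrix game $\Gamma$, let $N_k(\Gamma)$ be the number of its equilibria in which exactly $k$ players mix. Throughout this section $m\ge 2$ and $h=\lfloor m/2\rfloor$.

\subsection{The maximum number of equilibria}

Let $E_m$ be the market entry game with gains
$$g_i(x)=h-\frac12-\sum_{j\ne i}x_j\qquad (i\in[m]).$$
We list its equilibria for completeness.

\begin{lemma}\label{entry}
The game $E_m$ is nondegenerate. A pattern with $a$ ones and $k$ stars belongs to an equilibrium if and only if either $k=0$ and $a=h$, or $k\ge2$ and $h-k+1\le a\le h-1$. Consequently, for $0\le k\le m$,
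$$N_k(E_m)=\binom mk\Sigma(m-k,|k-1|).$$
\end{lemma}
\begin{proof}
At a vertex, every gain is half an odd integer. So no gain vanishes there, and no equilibrium has $k=1$.
We can write $g_i(x)=x_i-t$, where
$$t=x_1+\dots+x_m-h+\frac12$$
is the same for all players.

Suppose that $k=0$, so that $t=a-h+\frac12$. If $a>h$, then $t>1$ and a player who plays $1$ has negative gain. If $a<h$, then $t<0$ and a player who plays $0$ has positive gain. If $a=h$, then $t=\frac12$ and we have an equilibrium.

Suppose that $k\ge2$. In an equilibrium every mixing player has $x_i=t$. Hence $t=a+kt-h+\frac12$, that is,
$$t=\frac{h-\frac12-a}{k-1}.$$
So each pattern has at most one equilibrium. We need $0<t<1$, which holds if and only if $h-k+1\le a\le h-1$.
In that case the players who play $1$ have gain $1-t>0$ and those who play $0$ have gain $-t<0$, so we do get an equilibrium.

The $k-1$ admissible values of $a$ have average $h-k/2$, which is within $1/2$ of $(m-k)/2$. The formula follows from Fact \ref{middle}.
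\end{proof}

We can now prove our main theorem.

\begin{theo}\label{main}
Let $\Gamma$ be a nondegenerate binary polymatrix game with $m\ge2$ players. Then for every $0\le k\le m$,
$$N_k(\Gamma)\le\binom mk\Sigma(m-k,|k-1|).$$
The game $E_m$ attains all of these bounds, and therefore
$$\mu_2(m)=\sum_{k=0}^m\binom mk\Sigma(m-k,|k-1|).$$
\end{theo}
\begin{proof}
By Lemma \ref{entry}, only the upper bounds remain to be proved. We consider two cases.

\medskip
{\bf Case 1.} $k=0$.
\medskip

Since $\Gamma$ is nondegenerate, every pure equilibrium is strict. By Lemma \ref{pure}, $N_0(\Gamma)\le\binom mh=\Sigma(m,1)$.

\medskip
{\bf Case 2.} $k\ge1$.
\medskip

Fix a player $i$. Since $g_i$ does not involve $x_i$, we may view it as an affine function on the cube $[0,1]^{[m]\setminus\{i\}}$. It is nonzero at the vertices of this cube.

Let $x$ be an equilibrium in which exactly $k$ players mix, one of whom is $i$.
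The pattern of the other $m-1$ players is a face of dimension $k-1$. This face is cut by $g_i$, because $g_i(x)=0$.
By Proposition \ref{trivial}, different equilibria in which $i$ mixes give different faces.
By Lemma \ref{faces} (b) with $n=m-1$ and $j=k-1$, the number of such equilibria $x$ is at most
\begin{equation}\label{local}
\binom{m-1}{k-1}\Sigma(m-k,k-1).
\end{equation}
When we sum over $i$, each equilibrium with $k$ mixing players is counted $k$ times. Hence
$$N_k(\Gamma)\le\frac mk\binom{m-1}{k-1}\Sigma(m-k,k-1)=\binom mk\Sigma(m-k,k-1).$$
\end{proof}

For $m=2,3,\dots,8$, the values of $\mu_2(m)$ are $3,\ 7,\ 27,\ 81,\ 303,\ 939,\ 3307$.

\begin{coro}\label{asymptotic}
We have
$$3^m-\mu_2(m)=\sum_{a\ge h}\binom ma2^{m-a}+\sum_{a\ge m-h}\binom ma2^{m-a}-2\binom mh=\Theta\left(\frac{8^{m/2}}{\sqrt m}\right).$$
\end{coro}
\begin{proof}
By Lemma \ref{entry}, the patterns of the non-pure equilibria of $E_m$ are exactly the words with fewer than $h$ ones and fewer than $m-h$ zeros.
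The two sums count the words with at least $h$ ones and the words with at least $m-h$ zeros.
Exactly $\binom mh$ words are counted in both sums, and these are the pure equilibria. This gives the identity.
In each sum, every term is at most half of the preceding one. So each sum is within a factor $2$ of its first term, and Stirling's formula gives the estimate.
\end{proof}

\subsection{Structure of the extremal games}

For even $m$, each player of $E_m$ replies to a pure profile with the strategy used by the minority of the other players. We show that every extremal game behaves in this way.

\begin{theo}\label{unique}
Let $m\ge4$ be even, and let $\Gamma$ be a nondegenerate binary polymatrix game with $m$ players and $\mu_2(m)$ equilibria.
Then, after interchanging the two strategies of some of the players, $\Gamma$ has the same best replies to pure profiles as $E_m$.
\end{theo}
\begin{proof}
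Encode a pure profile $x$ by the signs $z_l=2x_l-1$.
Equality holds in Theorem \ref{main} for every $k$, so \eqref{local} is attained for $k=2$ and every player $i$. This has two consequences.
First, by Lemma \ref{faces} (c), there are signs $\sigma_{il}$ such that
$$\sgn g_i=\sgn\sum_{l\ne i}\sigma_{il}z_l$$
at every pure profile.
Second, every edge cut by $g_i$ comes from an equilibrium in which $i$ and one other player mix.

Fix $i\ne j$, let $R=[m]\setminus\{i,j\}$, and fix signs $z_l$ for $l\in R$. Since $|R|$ is even, $g_i$ cuts the corresponding edge in direction $j$ if and only if $\sum_{l\in R}\sigma_{il}z_l=0$.
In that case there is an equilibrium in which $i$ and $j$ mix and the others play $z$. So $g_j$ cuts the corresponding edge in direction $i$. Thus
\begin{equation}\label{same}
\sum_{l\in R}\sigma_{il}z_l=0\quad\Longrightarrow\quad\sum_{l\in R}\sigma_{jl}z_l=0 .
\end{equation}
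Let $p,q\in R$ be distinct. Choose $z$ satisfying the left-hand equation in \eqref{same} with $\sigma_{ip}z_p=-\sigma_{iq}z_q$.
Changing the signs of both $z_p$ and $z_q$ preserves that equation, so both choices satisfy the right-hand equation. Hence $\sigma_{jp}z_p=-\sigma_{jq}z_q$, and so $\sigma_{ip}\sigma_{iq}=\sigma_{jp}\sigma_{jq}$.

It follows that $\tau_{pq}=\sigma_{ip}\sigma_{iq}$ does not depend on the choice of $i\notin\{p,q\}$.
For distinct $p,q,r$ we can choose $i$ different from all three, which gives $\tau_{pq}\tau_{qr}=\tau_{pr}$.
So there are signs $v_p$ with $\tau_{pq}=v_pv_q$, and then $\sigma_{ip}v_p$ depends only on $i$.
Interchange the strategies of the players $p$ with $v_p=-1$. In the new game there is a sign vector $u$ such that
$$\sgn g_i=u_i\sgn\sum_{l\ne i}z_l$$
at every pure profile.

Let $z$ be a pure equilibrium. If $\sum_lz_l\ge2$, then $\sum_{l\ne i}z_l>0$ for every $i$, and so $z=u$. Likewise, if $\sum_lz_l\le-2$, then $z=-u$.
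Since $N_0(\Gamma)=\binom m{m/2}>2$, some pure equilibrium has $\sum_lz_l=0$. For this equilibrium $\sum_{l\ne i}z_l=-z_i$, so $u_i=-1$ for every $i$. These are the best replies of $E_m$.
\end{proof}

\section{Sparse interactions and larger strategy sets}\label{sec-more}

\subsection{Interaction graphs of bounded degree}

The {\em interaction graph} of a binary polymatrix game joins $i$ and $j$ if $a_{ij}\ne0$ or $a_{ji}\ne0$.
Let $\mu_2(m,\Delta)$ be the maximum number of equilibria of a nondegenerate binary polymatrix game with $m$ players whose interaction graph has maximum degree at most $\Delta$.
Taking disjoint unions shows that this function is supermultiplicative in $m$, so the limit
$$\beta(\Delta)=\lim_{m\to\infty}\mu_2(m,\Delta)^{1/m}$$
exists.

\begin{theo}\label{degree}
Let $\Delta\ge1$ and $u=3^{-\Delta}\sum_{a=0}^\Delta\binom\Delta a2^{\min\{a,\Delta-a\}}$. Then
$$\mu_2(\Delta+1)^{1/(\Delta+1)}\le\beta(\Delta)\le3\left(1-\frac{2u}3\right)^{1/(\Delta+1)}.$$
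In particular, $3-\beta(\Delta)=\Theta\big((8/9)^{\Delta/2}\Delta^{-3/2}\big)$ as $\Delta\to\infty$.
\end{theo}
\begin{proof}
The lower bound comes from disjoint copies of $E_{\Delta+1}$.

For the upper bound, let $F\subseteq\{0,1,*\}^m$ be the set of patterns of the equilibria. Consider a player $i$ of degree $d_i\le\Delta$.
Regard $g_i$ as a function of $\Delta$ variables by adding $\Delta-d_i$ dummy ones, which does not change the proportion of uncut faces.
Summing Lemma \ref{faces} (a) over $j$, we see that at least a proportion $u$ of the $3^{d_i}$ patterns of the neighbours of $i$ are uncut by $g_i$.
On an uncut face the sign of $g_i$ is constant, so only one of the three symbols is possible for player $i$.
Hence the projection of $F$ to the closed neighbourhood of $i$ has size at most $3^{d_i+1}(1-2u/3)$.

Take all the closed neighbourhoods, together with $\Delta-d_i$ copies of $\{i\}$ for each $i$. These sets cover every player exactly $\Delta+1$ times. By Theorem \ref{shearer},
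$$|F|^{\Delta+1}\le3^{m(\Delta+1)}(1-2u/3)^m,$$
and the upper bound follows from Proposition \ref{trivial}.

The terms of the sum defining $u$ decrease geometrically away from the middle, so $u=\Theta\big((8/9)^{\Delta/2}\Delta^{-1/2}\big)$.
By Corollary \ref{asymptotic}, $1-\mu_2(\Delta+1)/3^{\Delta+1}$ has the same order. This gives the last statement.
\end{proof}

\subsection{More than two strategies}

For every fixed $d$, the bound in Proposition \ref{trivial} is correct up to an exponentially small proportion.

\begin{theo}\label{many}
For every $d\ge2$ there is a real $c=c(d)>0$ such that, for all sufficiently large $m$,
$$(1-e^{-cm})(2^d-1)^m\le\mu_d(m)\le(2^d-1)^m.$$
\end{theo}
\begin{proof}
Consider the game in which every $A_{ij}$ is minus the identity matrix. If $L=\sum_jx_j$, then the vector of payoffs of player $i$ is $x_i-L$.

Write $P=P_{[d]}$ and $H=H_{[d]}$. For a pattern $(S_1,\dots,S_m)$, let
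$$w=\sum_ie_{S_i},\qquad B=\sum_iP_{S_i},$$
and let $f$ be the number of players with $S_i=[d]$. Call the pattern {\em typical} if
$$f\ge\frac m{2^d}+1\qquad\mbox{and}\qquad\|Pw\|_2<\frac m{2^{d+1}d}.$$
In a uniformly random pattern the sets $S_i$ are independent, and $f$ has mean $m/(2^d-1)$.
By symmetry, each coordinate of $Pw$ is a sum of $m$ independent variables in $[-1,1]$ with mean $0$.
By Hoeffding's inequality \cite{Hoeffding}, all but a proportion $e^{-cm}$ of the patterns are typical, for some $c=c(d)>0$ and all large $m$.

Fix a typical pattern. The system \eqref{indiff} without bonuses says that
$$x_i=e_{S_i}+P_{S_i}y\quad(i\in[m]),\qquad\mbox{where } y=PL.$$
Summing over $i$ and applying $P$, we obtain $y=Pw+By$. Conversely, every $y\in H$ with $y=Pw+By$ gives a solution of the system.
On $H$, all eigenvalues of the symmetric operator $B-I$ are at least $f-1$. So there is exactly one such $y$, the system is nonsingular, and
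$$\|y\|_2\le\frac{\|Pw\|_2}{f-1}<\frac1{2d}.$$

Let $\bar y_i$ be the average of $y$ over $S_i$. Then $|y_a-\bar y_i|<1/d$ for every $a\in[d]$.
For $a\in S_i$ we have $x_{ia}=1/|S_i|+y_a-\bar y_i>0$.
Since $L_a=m/d+y_a$, the payoff of each $a\in S_i$ to player $i$ is $1/|S_i|-\bar y_i-m/d$. The payoff of each $a\notin S_i$ is $-y_a-m/d$, which is strictly smaller.

Thus every typical pattern has an equilibrium that solves a nonsingular linear system and satisfies all the required inequalities strictly.
These equilibria persist when sufficiently small bonuses are added. By Fact \ref{generic}, the bonuses can be chosen so that the game is nondegenerate.
\end{proof}

\section{Concluding remarks}

The gains of $E_m$ are the partial derivatives of the polynomial $(h-\frac12)\sum_ix_i-\sum_{i<j}x_ix_j$. So the maximum in Theorem \ref{main} is attained by a game in which all players have a common objective.
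In other words, $\mu_2(m)$ is also the maximum number of Karush--Kuhn--Tucker points on $[0,1]^m$ of a generic quadratic polynomial without square terms. When square terms are allowed, the polynomial $\sum_i(x_i-\frac12)^2$ has $3^m$ such points.

Several questions remain. We have proved Theorem \ref{unique} only for even $m$.
We do not know whether the lower bound in Theorem \ref{degree} is the exact value of $\beta(\Delta)$.
For $d\ge3$ we have neither an exact formula for $\mu_d(m)$ nor the best constant $c(d)$ in Theorem \ref{many}. An exact formula valid for all $d$ and $m$ would include the open two-player problem of \cite{vS,ITS2}.

\end{document}
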